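\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,hyperref}
\usepackage[T1]{fontenc}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Ct{\mathrm{C}}
\newcommand\Cc{\mathrm{C}_{\mathrm{c}}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}

\begin{document}
\setlength\parindent{0pt}

\title[A Peter--Weyl Theorem without Haar Systems]{A Peter--Weyl Theorem without Haar Systems and Relative Discrete Spectrum for Arbitrary Groupoids}
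\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Hausdorff groupoid has enough finite-dimensional unitary representations, locally over its orbit space. The groupoid need not be open and need not carry a Haar system. We deduce that an open extension of topological dynamical systems is pseudoisometric if and only if it has relative discrete spectrum, with no minimality or ergodicity assumption.\medskip

\noindent For an arbitrary topological groupoid with compact unit space we then classify all compactifications and prove a Halmos--von Neumann theorem. This addresses two problems of Anglewitz, Hermle and Kreidler.
\end{abstract}

\maketitle

\section*{Introduction}

An action of a topological group on a compact space $K$ is equicontinuous exactly when it has \emph{discrete spectrum}, i.e., when the finite-dimensional invariant subspaces of $\Ct(K)$ are total. The proof has two steps: the action extends to a compact group, and this group obeys the Peter--Weyl theorem. The same two steps lead to the topological version of the Halmos--von Neumann theorem (see \cite{HvN42}, \cite{HK23}).\medskip

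Structure theory needs these results relative to a factor. An extension $q\colon K\to M$ of topological dynamical systems is \emph{pseudoisometric} if invariant continuous pseudometrics separate the points of each fiber. Such extensions are the building blocks of Furstenberg's theorem on distal systems \cite{Fur63}. They were described by finitely generated submodules of $\Ct(K)$ by Knapp \cite{Kna67} for minimal distal systems, and by Edeko and Kreidler \cite{EK22} when $q$ is open and all invariant continuous functions on $M$ are constant. Anglewitz, Hermle and Kreidler \cite{AHK26} point out that, without such a hypothesis, even a suitable definition of relative discrete spectrum has been lacking. They treat the opposite extreme of abelian group bundles by means of scalar eigenfunctions, and they ask for a theory covering non-abelian bundles and arbitrary groupoids.\medskip

The difficulty lies in the second of the two steps. The fiber maps of an open pseudoisometric extension generate a compact groupoid, but the source map of this groupoid is in general \emph{not open}. In an example from \cite[Subsection 4.3]{AHK26}, it is a group bundle over an interval with one non-abelian fiber, all other fibers being cyclic of order four. A groupoid which is not open has no Haar system, and averaging along its fibers destroys continuity. Our main result is that the Peter--Weyl theorem holds nevertheless.

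\begin{main}\label{A}
Let $H$ be any compact Hausdorff groupoid and $o$ a unit. Every finite-dimensional unitary representation of the isotropy group at $o$ extends to a continuous unitary representation of $H$ on a vector bundle over an invariant open neighborhood of $o$. The compactly supported coefficients of such representations are total in $\Ct(H)$.
\end{main}

The extension statement also holds for every proper Hausdorff groupoid whose unit space is locally compact and $\sigma$-compact (Corollary \ref{proper}).\medskip

Theorem \ref{A} indicates what relative discrete spectrum should mean. Let a topological groupoid $G$ with compact unit space $M$ act on a compact bundle $q\colon K\to M$. For an extension of group actions, $G$ is the action groupoid of the base. Let $X$ be the \emph{fixed factor} of $M$, i.e., the Gelfand space of the invariant continuous functions. An \emph{eigenmap} is an equivariant continuous map from $K$ to a finite-rank unitary representation of $G$, both taken over an open subset of $X$. We say that $K$ has \emph{relative discrete spectrum} if eigenmaps separate the points of each fiber.

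\begin{main}\label{B}
If $q$ is open, then the following assertions are equivalent.
\begin{enumerate}[(a)]
\item $K$ is pseudoisometric.
\item $K$ has relative discrete spectrum.
\item Locally over $X$, every $f\in\Ct(K)$ can be approximated uniformly by sections of invariant finite-rank bundles of functions.
\item $\Ct(K)$ is the closed linear hull of the entries of those tuples $(f_1,\dots,f_n)$ in $\Ct(K)$ for which $\sum_i f_i\otimes\overline{f_i}$ is invariant on $K\times_MK$.
\end{enumerate}
\end{main}

Neither the openness of $q$ nor the word ``locally'' can be omitted (Examples \ref{exopen} and \ref{exlocal}). A system which is not open has relative discrete spectrum precisely when it embeds into an open pseudoisometric one (Corollary \ref{embedding}). We also show that, for \emph{every} open extension, the finite-rank kernels in (d) are total in the space of all invariant continuous functions on $K\times_MK$ (Theorem \ref{kernels}). This is the topological form of a central step of Furstenberg--Zimmer theory \cite{Fur77}, \cite{Zim76}.\medskip

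Our last result is a classification. The terms are explained in Sections \ref{seccomp} and \ref{secdyn}. A \emph{marking} plays the role of a distinguished point or section, and for a suitable marking space every system admits one.

\begin{main}\label{C}
Let $G$ be any topological groupoid with compact unit space.
\begin{enumerate}[(i)]
\item The compactifications of $G$ correspond bijectively, up to isomorphism, to the grouplike sets of local representations of $G$. In particular, $G$ has a Bohr compactification.
\item Marked open relatively ergodic systems with relative discrete spectrum are classified by their marked spectra. The marked spectra which occur are those satisfying four explicit axioms, and each such system is a homogeneous space of a compactification of $G$.
\end{enumerate}
\end{main}

For normal systems with a section, the point spectrum alone is a complete invariant (Corollary \ref{normal}). Group bundles over locally compact spaces are covered as well (Remark \ref{lc}). For these, and for groupoids with compact unit space, this solves the second and third problem listed at the end of \cite{AHK26}.

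\subsection*{Related Results and Context}
Peter--Weyl theorems are known for compact transitive groupoids \cite{EK22} and for open compact group bundles \cite{EJK23}. The closest result to Theorem \ref{A} is due to Trentinaglia \cite{Tre24}. He proves the extension statement for proper locally compact groupoids \emph{with a Haar system}, also for projective and infinite-dimensional representations, which we do not consider, and he derives a Tannaka reconstruction theorem. We refer to \cite{Bos11} and the introduction of \cite{Tre24} for the history of the problem. Representations over the whole unit space do not suffice even for Lie groupoids (see \cite{Tre09}).\medskip

Like \cite{Tre24}, we extend a representation to an almost representation and correct it recursively. Corrections of this kind go back to \cite{GKR74}, \cite{dlHK77} and \cite{Kaz82}, and were used for Lie groupoids in \cite{Zun06}. The new point is that the averages need not be formed continuously. We average on each orbit separately, extend the results arbitrarily, and glue them by a partition of unity on the orbit space. Gluing creates only a \emph{quadratic} error, so the recursion still converges. The combination of gluing and iteration is modeled on the proof of Michael's selection theorem \cite{Mic56}.\medskip

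Part (i) of Theorem \ref{C} extends the classifications of \cite{HK23} for groups and of \cite{AHK26} for open compactifications of abelian group bundles. Our functors follow the pattern of these articles. Marked spectra are a relative version of the Iwahori--Sugiura duality for homogeneous spaces \cite{IS66}. According to \cite{AHK26}, a Halmos--von Neumann theory for topologically ergodic groupoids is to appear in Hermle's thesis. Homogeneous representations of extensions over Stonean spaces are obtained in \cite{EJK23}.

\subsection*{Organization of the Article}
Section \ref{secprelim} fixes the terminology. Section \ref{secpw} proves Theorem \ref{A}, and Section \ref{seccomp} applies it to compactifications. Section \ref{secdyn} contains Theorem \ref{B}, the two examples, and the Halmos--von Neumann theorem.

\subsection*{AI Disclosure Statement} This article was written by an AI system.

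\section{Preliminaries}\label{secprelim}

\subsection{Notation and Terminology}
Compact spaces are Hausdorff. The space $\C^n$ carries the Euclidean norm, and $\Mat_n$ denotes the complex $n\times n$ matrices with the operator norm. Integrals over compact groups refer to the Haar probability measure.\medskip

A \textbf{compact bundle} is a continuous surjection $q\colon K\to M$ between compact spaces. It is automatically a quotient map. We write $K_m$ for its fibers and $K\times_MK'$ for fiber products. The following facts are used throughout.
\begin{enumerate}[(T1)]
\item If $f\colon Z\to X$ is a continuous map between compact spaces, then every open set containing $f^{-1}(Y)$ contains $f^{-1}(U)$ for some open $U\supseteq Y$. Thus a strict inequality between continuous functions which holds over $Y$ also holds over a neighborhood of $Y$.
\item A map into a compact space is continuous if its graph is closed.
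\item If $q$ is open, $m_\alpha\to m$ and $z\in K_m$, then, along a subnet, $z$ is a limit of points $z_\alpha\in K_{m_\alpha}$. Hence $m\mapsto K_m$ is continuous for the Vietoris topology, and fiberwise maxima of continuous real functions are continuous. Fiber products of open compact bundles are open.
\end{enumerate}

We need two standard forms of the Peter--Weyl theorem for a compact group $L$ (see \cite[Chapter 5]{Fol16}).
\begin{enumerate}[(P1)]
\item If $L$ acts continuously on a compact space $Z$, then the finite-dimensional invariant subspaces of $\Ct(Z)$ have dense union. Each of them is spanned by the components of a continuous map $Z\to\C^d$ which is equivariant for a unitary representation on $\C^d$ and whose values span $\C^d$.
\item The finite-dimensional unitary representations separate the points of $L$. Suppose that a set of such representations separates points, contains the trivial one, and is closed under direct sums, tensor products and conjugation. Then every finite-dimensional unitary representation embeds isometrically into one of its members.
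\end{enumerate}

\subsection{Groupoids and Dynamical Systems}
Throughout the article, $G$ is a topological groupoid with compact unit space $M$. We make no further assumption on $G$. The source and range maps are $s$ and $r$, and $gh$ is defined if $s(g)=r(h)$. We write $1_m$ for the unit arrow and $G(m)$ for the isotropy group at $m\in M$. For $A\subseteq M$ we set $G|_A\coloneqq r^{-1}(A)\cap s^{-1}(A)$.\medskip

The \textbf{fixed factor} $\pi\colon M\to X$ is the Gelfand space of $\{f\in\Ct(M)\mid f\circ r=f\circ s\}$. For a compact groupoid the orbit relation is closed, so that $X$ is simply the orbit space. Everything lying over $M$ also lies over $X$. For $Y\subseteq X$ and $x\in X$ we write $M_Y$, $G_Y$, $K_Y$ and $M_x$, $G_x$, $K_x$ for the parts over $Y$ and over $x$. Functions on $X$ are tacitly pulled back to these spaces. If $U\subseteq X$ is open, $\theta\in\Cc(U)$, and $F$ is a continuous vector-valued map defined over $U$, then $\theta F$ is extended by zero.

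\begin{definition}
A \textbf{system} over $G$, or \textbf{$G$-system}, is a compact bundle $q\colon K\to M$ together with a continuous action $G\times_MK\to K$, $(t,z)\mapsto tz$, where $t$ maps $K_{s(t)}$ to $K_{r(t)}$. The system is
\begin{enumerate}[(i)]
\item \textbf{open} if $q$ is open.
\item \textbf{relatively ergodic} if every invariant $f\in\Ct(K)$ factors through $q$.
\item \textbf{pseudoisometric} if the invariant pseudometrics separate the points of each fiber. Here an \textbf{invariant pseudometric} is an invariant continuous function $K\times_MK\to[0,\infty)$ which is a pseudometric on each fiber.
\end{enumerate}
\end{definition}

\subsection{Local Representations and Compactifications}
It is convenient to embed all vector bundles into trivial ones.

\begin{definition}
A \textbf{representation} of $G$ over $Y\subseteq X$ is a continuous map $\rho\colon G_Y\to\Mat_n$ with $\rho(gh)=\rho(g)\rho(h)$ and $\rho(g^{-1})=\rho(g)^*$. It is \textbf{local} if $Y$ is open, and it is \textbf{defined at} $m$ if $\pi(m)\in Y$. If $Y$ is not mentioned and $\rho$ is not called local, then $Y=X$.\medskip

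An \textbf{eigenmap} for $\rho$ on a system $K$ is a continuous map $F\colon K_Y\to\C^n$ with $F(tz)=\rho(t)F(z)$ for all $t\in G_Y$ and $z\in K_{s(t)}$. Eigenmaps on the system $M$ are called \textbf{invariant sections}.
\end{definition}

The matrices $p_\rho(m)\coloneqq\rho(1_m)$ are orthogonal projections. Their ranges $V^\rho_m$ form a vector bundle, $\rho(t)$ is unitary from $V^\rho_{s(t)}$ onto $V^\rho_{r(t)}$, and eigenmaps send $K_m$ into $V^\rho_m$. We drop $\rho$ from the notation when possible. Direct sums, tensor products and conjugates are formed pointwise. An \textbf{intertwiner} $T\colon\sigma\to\rho$ is a continuous matrix-valued map on $M_Y$ with $T(r(t))=\rho(t)T(s(t))\sigma(t)^*$. In other words, it is an invariant section of $\rho\otimes\overline\sigma$. It is \textbf{isometric} if $T^*T=p_\sigma$.

\begin{definition}
A system $K$ has \textbf{relative discrete spectrum} if, for every $m\in M$, the components of the eigenmaps for local representations defined at $m$ are total in $\Ct(K_m)$.
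\end{definition}

These components span a unital $*$-algebra. By the Stone--Weierstrass theorem it is therefore equivalent to ask that they separate the points of $K_m$. For an abelian group bundle, the notion of \cite{AHK26} is obtained by allowing only $n=1$.

\begin{definition}
A \textbf{compactification} $(H,c)$ of $G$ is a compact groupoid $H$ with unit space $M$ and a continuous homomorphism $c\colon G\to H$, the identity on $M$, such that no proper closed subgroupoid of $H$ contains $c(G)$. A \textbf{morphism} $(H,c)\to(H',c')$ is a continuous homomorphism $\Phi\colon H\to H'$ with $\Phi\circ c=c'$.
\end{definition}

In contrast to \cite{AHK26}, we do not require $H$ to be open. Morphisms are unique and surjective, since equalizers and images are closed subgroupoids. For $f\in\Ct(M)$ the set $\{f\circ r=f\circ s\}$ is a closed subgroupoid of $H$, so the orbit space of $H$ is $X$.

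\begin{lemma}\label{generation}
Let $(H,c)$ be a compactification and $U\subseteq X$ open.
\begin{enumerate}[(i)]
\item A representation $\rho$ of $H$ over $U$ is determined by $\rho\circ c$.
\item On an open $H$-system, every eigenmap for $\rho\circ c$ is an eigenmap for $\rho$. In particular, this applies to invariant functions, invariant sections and intertwiners.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H'$ is a relatively closed subgroupoid of $H_U$ containing $c(G_U)$, then $H'\cup H_{X\setminus U}$ is a closed subgroupoid containing $c(G)$. Hence $H'=H_U$. For (i), apply this to the set on which two representations agree. For (ii), apply it to the set of all $h$ with $F(hz)=\rho(h)F(z)$ for every $z\in K_{s(h)}$, which is closed by (T3).
\end{proof}

\section{Harmonic Analysis without Haar Systems}\label{secpw}

In this section $H$ is an arbitrary compact groupoid with unit space $M$ and orbit space $X$.

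\subsection{Extension of Equivariant Maps}
We start with an equivariant Tietze theorem. For compact groups it is due to Gleason \cite{Gle50}. Its proof shows our method in the linear case.

\begin{proposition}\label{tietze}
Let $\rho\colon H\to\Mat_n$ be a representation, $K$ an $H$-system, and $C\subseteq K$ closed and invariant. Every continuous equivariant map $\xi\colon C\to\C^n$ extends to an eigenmap on $K$.
\end{proposition}

\begin{proof}
Replacing $H$ by the action groupoid, we may assume that $K=M$ and $C=M_Y$ with $Y\subseteq X$ closed. The \emph{defect} of a map $\eta\colon M\to\C^n$ at $h\in H$ is $\|\eta(r(h))-\rho(h)\eta(s(h))\|$. Let $\eta$ be a continuous extension of $\xi$ with defect at most $\delta$, where $\delta>0$. We construct a continuous extension $\eta^+$ with defect at most $\delta/2$ and $\|\eta^+-\eta\|_\infty\le2\delta$. Iteration then gives a uniformly convergent sequence whose limit is the desired extension.\medskip

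For $x\in X\setminus Y$ choose $o\in M_x$ and set
\[
\eta_x(r(k))\coloneqq\int_{H(o)}\rho(kl)\eta(o)\dd l\qquad\text{for }k\in s^{-1}(o).
\]
This is a well-defined invariant section over $x$. It is continuous because $r\colon s^{-1}(o)\to M_x$ is a quotient map, and it is within $\delta$ of $\eta$. Extend it continuously to $M$. By (T1) there is an open neighborhood $U_x\subseteq X\setminus Y$ of $x$ over which $\eta_x$ has defect less than $\delta/2$ and is within $2\delta$ of $\eta$. For $x\in Y$ put $\eta_x\coloneqq\eta$ and choose a neighborhood $U_x$ over which the same two bounds hold.\medskip

Take a finite partition of unity $(\theta_i)$ on $X$ with $\operatorname{supp}\theta_i\subseteq U_{x_i}$. Since the $\theta_i$ are constant on orbits, $\eta^+\coloneqq\sum_i\theta_i\eta_{x_i}$ has the required properties.
\end{proof}

\begin{corollary}\label{fiberext}
Let $\rho$ be a representation of $H$, let $K$ be an $H$-system, and let $o\in M$. Every continuous $H(o)$-equivariant map $F_0\colon K_o\to V_o$ extends to an eigenmap on $K$. In particular, fixed vectors and intertwiners of $H(o)$ extend to invariant sections and intertwiners of $H$.
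\end{corollary}

\begin{proof}
The formula $F(kz)\coloneqq\rho(k)F_0(z)$ for $k\in s^{-1}(o)$ and $z\in K_o$ gives a well-defined continuous equivariant map on $K_{\pi(o)}$. Apply Proposition \ref{tietze}.
\end{proof}

For a local representation defined at $o$, we apply the corollary to $H_Y$, where $Y$ is a compact neighborhood of $\pi(o)$ inside the domain.

\subsection{Almost Representations}
Let $p\colon M\to\Mat_n$ be continuous and projection-valued. Call a continuous map $u\colon H\to\Mat_n$ \textbf{$p$-unitary} if $u^*u=p\circ s$ and $uu^*=p\circ r$. Its \textbf{defect} is the supremum of $\|u(gh)-u(g)u(h)\|$ over all composable pairs.

\begin{theorem}\label{stability}
Let $u$ be $p$-unitary with defect at most $\delta\le\frac1{110}$, and assume that $u$ is multiplicative over a closed set $Y\subseteq X$. Then there is a representation $\rho$ of $H$ with $p_\rho=p$, $\|\rho-u\|_\infty\le6\delta$, and $\rho=u$ over $Y$.
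\end{theorem}

The proof uses the following elementary estimate twice, first for a Haar measure and then for a partition of unity.

\begin{lemma}\label{covariance}
Let $a,b$ be measurable matrix-valued maps on a probability space. If there are matrices $a_0,b_0$ with $\|a-a_0\|\le\gamma$ and $\|b-b_0\|\le\gamma$ everywhere, then $\|\int ab-\int a\int b\|\le2\gamma^2$.
\end{lemma}

\begin{proof}
The difference equals $\int(a-a_0)(b-b_0)-\int(a-a_0)\int(b-b_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We may assume $\delta>0$. It suffices to find a $p$-unitary map $u^+$ with defect at most $\delta/2$ such that $\|u^+-u\|_\infty\le3\delta$ and $u^+=u$ over $Y$. Indeed, iteration then yields a uniform limit $\rho$ which is $p$-unitary and multiplicative. For such a map, $\rho(1_m)$ is an idempotent unitary on the range of $p(m)$. Hence $\rho(1_m)=p(m)$ and $\rho(g^{-1})=\rho(g)^*$.\medskip

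For any map $w\colon H\to\Mat_n$ we consider the two errors
\[
E_1(w)(g,h)\coloneqq\|w(gh)-w(g)w(h)\|,\qquad E_2(w)(g)\coloneqq\|w(g)^*w(g)-p(s(g))\|.
\]

\emph{Step 1: Averaging on one orbit.} Fix $x\in X\setminus Y$ and $o\in M_x$. For $g\in H_x$ choose an arrow $k$ from $o$ to $s(g)$ and put
\[
u_x(g)\coloneqq\int_{H(o)}a_{kl}(g)\dd l,\qquad\text{where }a_k(g)\coloneqq u(gk)u(k)^*.
\]
By invariance of the Haar measure this does not depend on $k$. The compact space of all such pairs $(g,k)$ maps onto $H_x$, so $u_x$ is continuous on $H_x$. Since $u$ is $p$-unitary,
\[
\|a_k(g)-u(g)\|\le\delta,\qquad a_{hk}(g)\,a_k(h)=a_k(gh),\qquad a_k(g)^*a_k(g)=p(s(g)).
\]
Hence $\|u_x-u\|\le\delta$, and Lemma \ref{covariance} gives $E_1(u_x)\le2\delta^2$ and $E_2(u_x)\le2\delta^2$ over $x$.\medskip

\emph{Step 2: Gluing.} Extend $u_x$ continuously to $H$ and replace the extension by $(p\circ r)\,u_x\,(p\circ s)$. This does not change it over $x$. By (T1) there is an open neighborhood $U_x\subseteq X\setminus Y$ of $x$ over which
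\[
\|u_x-u\|<2\delta,\qquad E_1(u_x)<3\delta^2,\qquad E_2(u_x)<3\delta^2.
\]
For $x\in Y$ put $u_x\coloneqq u$ and choose a neighborhood $U_x$ over which the same bounds hold. Take a finite partition of unity $(\theta_i)$ on $X$ with $\operatorname{supp}\theta_i\subseteq U_{x_i}$ and set $w\coloneqq\sum_i\theta_iu_{x_i}$. Then $\|w-u\|\le2\delta$, and $w=u$ over $Y$.\medskip

The weights $\theta_i$ take the same values at $g$, $h$ and $gh$. Therefore
\[
w(gh)-w(g)w(h)=\sum_i\theta_i\bigl(u_{x_i}(gh)-u_{x_i}(g)u_{x_i}(h)\bigr)+\Bigl(\sum_i\theta_iu_{x_i}(g)u_{x_i}(h)-w(g)w(h)\Bigr).
\]
The first sum has norm at most $3\delta^2$. By Lemma \ref{covariance} with $\gamma=2\delta$, the second term has norm at most $8\delta^2$. Thus $E_1(w)\le\eps\coloneqq11\delta^2$, and in the same way $E_2(w)\le\eps$.\medskip

\emph{Step 3: Restoring unitarity.} We have $w=(p\circ r)w(p\circ s)$, and $p\circ r$ and $p\circ s$ have equal rank. So the polar part
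\[
u^+\coloneqq w\,(w^*w+1-p\circ s)^{-1/2}
\]
is $p$-unitary. It equals $u$ over $Y$ and satisfies $\|u^+-w\|\le\eps$. Consequently $\|u^+-u\|\le2\delta+\eps\le3\delta$, and the defect of $u^+$ is at most
\[
\eps+\eps+(1+\eps)\eps+\eps\le5\eps=55\delta^2\le\delta/2.\qedhere
\]
\end{proof}

\subsection{The Peter--Weyl Theorem}
We prove a statement which is stronger than Theorem \ref{A}.

\begin{theorem}\label{extension}
Let $A\subseteq M$ be closed and $\rho\colon H|_A\to\Mat_n$ a representation. Then there are a closed neighborhood $Y\subseteq X$ of $\pi(A)$ and a representation $\rho'$ of $H$ over $Y$ with $\rho'=\rho\oplus0$ on $H|_A$.
\end{theorem}

\begin{proof}
\emph{Step 1: Extension to $Y_0\coloneqq\pi(A)$.} Write $p=p_\rho$. The compact groupoid $H|_A$ acts on $P\coloneqq r^{-1}(A)$ by left multiplication, and the orbits are the fibers of $s\colon P\to M_{Y_0}$. Call a continuous matrix-valued map $e$ on $P$ equivariant if $e(hk)=\rho(h)e(k)$. We apply Proposition \ref{tietze} column by column.\medskip

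First, the map $\rho$ on the closed invariant set $H|_A\subseteq P$ has an equivariant extension $e_0$. Second, for each $k_0\in P\setminus H|_A$ there is an equivariant $e$ which vanishes on $H|_A$ and equals $k\mapsto\rho(kk_0^{-1})$ on the orbit of $k_0$. For each of these maps, the set on which $ee^*+1-p\circ r$ is invertible is open, and these sets cover $P$. By compactness there is a block row $e=(e_0,e_1,\dots,e_j)$ such that $D\coloneqq ee^*+1-p\circ r$ is invertible everywhere and $e=(\rho,0,\dots,0)$ on $H|_A$. Since $D(hk)\rho(h)=\rho(h)D(k)$, the map $D^{-1/2}e$ is again equivariant, and $D=1$ on $H|_A$. So we may assume that $ee^*=p\circ r$.\medskip

For $g\in H_{Y_0}$ choose $k\in P$ with $s(k)=r(g)$ and put $\rho_0(g)\coloneqq e(k)^*e(kg)$. By equivariance this does not depend on $k$, and $\rho_0$ is continuous by the same quotient argument as before. Moreover,
\[
\rho_0(g)\rho_0(g')=e(k)^*e(kg)e(kg)^*e(kgg')=\rho_0(gg'),\qquad\rho_0(g^{-1})=e(kg)^*e(k)=\rho_0(g)^*.
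\]
Choosing $k$ to be a unit shows $\rho_0=\rho\oplus0$ on $H|_A$.\medskip

\emph{Step 2: Extension to a neighborhood.} Extend $p_{\rho_0}$ to a continuous self-adjoint map $a$ on $M$. Over a closed neighborhood $Y$ of $Y_0$ we have $\|a^2-a\|<\frac14$. There the spectral projection $p'$ of $a$ for $(\frac12,\infty)$ is a continuous extension of $p_{\rho_0}$. Extend $\rho_0$ to a continuous map $w$ on $H_Y$ with $w=(p'\circ r)w(p'\circ s)$. After shrinking $Y$ we have $\|w^*w-p'\circ s\|<1$ and $\|ww^*-p'\circ r\|<1$. The polar part $u$ of $w$ is then $p'$-unitary and extends $\rho_0$. After shrinking $Y$ once more, $u$ has defect at most $\frac1{110}$. Apply Theorem \ref{stability} to the compact groupoid $H_Y$ and the closed set $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first claim is the case $A=\{o\}$. The coefficients in the second claim are the functions $h\mapsto\langle\rho(h)\xi(s(h)),\eta(r(h))\rangle$, where $\rho$ is a local representation over $U$ and $\xi,\eta\in\Cc(M_U,\C^n)$. They span a unital $*$-algebra. The trivial representation separates arrows with different sources or ranges. If $h\ne h'$ have the same source and range, then (P2) and the first claim give a local representation which is non-trivial on $h^{-1}h'$. Hence the Stone--Weierstrass theorem applies.
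\end{proof}

Together with Corollary \ref{fiberext} and (P1), we obtain the following.

\begin{corollary}\label{compactdiscrete}
Let $K$ be an $H$-system and $o\in M$. Every continuous equivariant map from $K_o$ to a finite-dimensional unitary representation of $H(o)$ extends to an eigenmap for a local representation defined at $o$. In particular, every $H$-system has relative discrete spectrum.
\end{corollary}

In the next result only, the unit space need not be compact.

\begin{corollary}\label{proper}
Let $E$ be a Hausdorff topological groupoid with locally compact, $\sigma$-compact unit space $M$, and let $(r,s)\colon E\to M\times M$ be proper. Every finite-dimensional unitary representation of an isotropy group $E(o)$ extends to a continuous unitary representation on a vector bundle over an invariant open neighborhood of $o$.
\end{corollary}

\begin{proof}
Exhaust $M$ by compact sets $C_j$ with $o\in C_1$ and $C_j\subseteq\operatorname{int}C_{j+1}$. The groupoids $E|_{C_j}$ are compact. Start with $A_0=\{o\}$ and the given representation $\rho_0$. Theorem \ref{extension} successively yields compact $E|_{C_j}$-invariant neighborhoods $A_j$ of $A_{j-1}$ in $C_j$, and representations $\rho_j$ of $E|_{A_j}$ extending $\rho_{j-1}\oplus0$. The set $U\coloneqq\bigcup_jA_j$ is invariant. It is open because $A_{j+1}$ is a neighborhood of $A_j$ in $M$. The $\rho_j$ are compatible, and the interiors of the $A_j$ cover $U$, so they define the desired representation over $U$.
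\end{proof}

\section{Classification of Groupoid Compactifications}\label{seccomp}

We return to the arbitrary groupoid $G$. The next notion takes the place of the subgroups of a dual group (cf.\ \cite[Section 5]{HK23}).

\begin{definition}
A set $\Sigma$ of local representations of $G$ is \textbf{grouplike} if the following conditions hold.
\begin{enumerate}[(G1)]
\item For every open cover of an open set $U\subseteq X$, a representation over $U$ belongs to $\Sigma$ if and only if its restrictions to the members of the cover do.
\item $\Sigma$ contains the trivial representation $G\to\C$ and is closed under direct sums, tensor products and conjugation.
\item If $\rho\in\Sigma$ and there is an isometric intertwiner $\sigma\to\rho$, then $\sigma\in\Sigma$.
\end{enumerate}
For a compactification $(H,c)$, let $\Sigma(H,c)$ be the set of all $\rho\circ c$, where $\rho$ is a local representation of $H$.
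\end{definition}

By Lemma \ref{generation} a member of $\Sigma(H,c)$ has a unique lift to $H$, which we denote by the same symbol.

\begin{theorem}\label{duality}
The assignment $(H,c)\mapsto\Sigma(H,c)$ induces a bijection from the isomorphism classes of compactifications of $G$ onto the grouplike sets. There is a morphism $(H,c)\to(H',c')$ if and only if $\Sigma(H',c')\subseteq\Sigma(H,c)$.
\end{theorem}

\begin{proof}
We first check that $\Sigma(H,c)$ is grouplike. Condition (G2) is clear, and (G1) follows from uniqueness of lifts. Let $T\colon\sigma\to\rho$ be as in (G3). By Lemma \ref{generation} the projection $TT^*$ is an intertwiner for $H$. Hence $h\mapsto T(r(h))^*\rho(h)T(s(h))$ is a representation of $H$ lifting $\sigma$.\medskip

Now let $\Sigma$ be grouplike. For $\rho\in\Sigma$ over $U$ and $0\le\theta\in\Cc(U)$, let $E_{\rho,\theta}$ be the set of all $(m',a,m)\in M\times\Mat_n\times M$ with
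\[
\pi(m')=\pi(m),\qquad a^*a=\theta^2p_\rho(m),\qquad aa^*=\theta^2p_\rho(m'),
\]
where $\theta$ is evaluated at $\pi(m)$. This is a compact groupoid with product
\[
(m'',a,m')(m',b,m)\coloneqq(m'',ab/\theta,m).
\]
Here $ab/\theta\coloneqq0$ where $\theta=0$, and the product is continuous since $\|ab/\theta\|\le\theta$. Let $E$ be the fiber product of all $E_{\rho,\theta}$ over $M\times_XM$, and define
\[
c_\Sigma\colon G\to E,\quad t\mapsto\bigl(r(t),(\theta\rho(t))_{\rho,\theta},s(t)\bigr).
\]
The smallest closed subgroupoid $H_\Sigma\subseteq E$ containing $c_\Sigma(G)$ is a compactification. Over $\{\theta>0\}$, the coordinate with index $(\rho,\theta)$, divided by $\theta$, is a lift of $\rho$. Thus $\Sigma\subseteq\Sigma(H_\Sigma,c_\Sigma)$, and the lifts of the members of $\Sigma$ separate the points of each isotropy group.\medskip

For the reverse inclusion, let $\sigma$ be a local representation of $H_\Sigma$ defined at $o$. By (P2) there are $\rho\in\Sigma$ defined at $o$ and an isometric $H_\Sigma(o)$-intertwiner $V^\sigma_o\to V^\rho_o$. Corollary \ref{fiberext} extends it to an intertwiner $T$ near $\pi(o)$. The intertwiner $T^*T$ equals $p_\sigma$ at $o$, hence on the orbit of $o$. By (T1), $T(T^*T+1-p_\sigma)^{-1/2}$ is defined over a neighborhood of $\pi(o)$, where it is an isometric intertwiner. As $o$ was arbitrary, (G3) and (G1) give $\sigma\circ c_\Sigma\in\Sigma$. So $\Sigma(H_\Sigma,c_\Sigma)=\Sigma$.\medskip

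Finally, suppose that $\Sigma\subseteq\Sigma(H,c)$. The formula for $c_\Sigma$, applied to the lifts, defines a continuous homomorphism $H\to E$. The preimage of $H_\Sigma$ is a closed subgroupoid containing $c(G)$, so we get a morphism $(H,c)\to(H_\Sigma,c_\Sigma)$. If $\Sigma=\Sigma(H,c)$, then this morphism is injective by Theorem \ref{A}, and hence an isomorphism. All remaining claims follow.
\end{proof}

The set of all local representations is grouplike. The corresponding compactification $B$ is the \textbf{Bohr compactification} of $G$, and it maps onto every other compactification. Among \emph{open} compactifications there is in general no largest one (see \cite[Subsection 3.3]{AHK26}).\medskip

For abelian group bundles, where $X=M$, the open compactifications correspond to the well-supported subsheaves of the sheaf of local characters \cite[Section 3]{AHK26}. Both restrictions can now be dropped.

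\begin{corollary}
If $G$ is an abelian group bundle, then its compactifications with abelian fibers correspond, up to isomorphism, to all subsheaves of the sheaf of local characters.
\end{corollary}

\begin{proof}
For a subsheaf $\mathcal F$, let $\Sigma_{\mathcal F}$ consist of the local representations which locally embed isometrically into finite direct sums of members of $\mathcal F$. This set is grouplike. Its compactification has abelian fibers, since characters separate their points. If a local character $\chi$ embeds into $\chi_1\oplus\dots\oplus\chi_k$ near $m$, then some component of the intertwiner has no zeros near $m$, and so $\chi=\chi_j$ near $m$ for some $j$. Thus $\mathcal F$ is the set of local characters in $\Sigma_{\mathcal F}$.\medskip

Conversely, let $(H,c)$ have abelian fibers and let $\mathcal F$ be the sheaf of local characters in $\Sigma(H,c)$. A character of a fiber extends to a rank one representation by Theorem \ref{A}, and its trace is a local character. Hence the morphism $H\to H_{\Sigma_{\mathcal F}}$ is injective.
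\end{proof}

\section{Classification of Systems with Relative Discrete Spectrum}\label{secdyn}

\subsection{Pseudoisometric Systems}
Let $K$ be an open system and $U\subseteq X$ open. An \textbf{invariant subbundle} over $U$ is a family of finite-dimensional subspaces $W_m\subseteq\Ct(K_m)$, $m\in M_U$, with two properties. Locally in $m$ there are continuous functions which restrict to a basis of each $W_m$, and $W_{r(t)}\circ t=W_{s(t)}$ for all $t\in G_U$. A \textbf{section} of $W$ is a function $g\in\Ct(K_U)$ with $g|_{K_m}\in W_m$ for all $m$. For $U=X$ the sections form a closed, invariant, finitely generated projective $\Ct(M)$-module, as in \cite{EK22}.\medskip

For $F\in\Ct(K,\C^n)$ we write $k_F(y,z)\coloneqq\langle F(y),F(z)\rangle$ for the associated \textbf{kernel} on $K\times_MK$. The following result contains Theorem \ref{B}.

\begin{theorem}\label{characterization}
For an open system $K$ the following assertions are equivalent.
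\begin{enumerate}[(a)]
\item $K$ is pseudoisometric.
\item The action factors through a compactification of $G$.
\item $K$ has relative discrete spectrum.
\item For all $f\in\Ct(K)$, $\eps>0$ and $x\in X$ there are an open neighborhood $U$ of $x$, an invariant subbundle $W$ over $U$, and a section $g$ of $W$ with $|f-g|\le\eps$ on $K_U$.
\item The components of the maps $F\in\Ct(K,\C^n)$, $n\ge1$, with invariant kernel are total in $\Ct(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
``(a) $\Rightarrow$ (b)''. This implication is essentially contained in \cite[Section 3]{EK22}, and we give a direct argument. Let $I$ be the groupoid of all homeomorphisms $\gamma\colon K_m\to K_{m'}$, $m,m'\in M$, which preserve every invariant pseudometric. Identify them with their graphs in the compact Vietoris hyperspace of $K\times K$.\medskip

Suppose that $\gamma_\alpha\in I$ converge to a closed set $\Gamma$. Their sources and ranges converge to points $m$ and $m'$, and by (T3) the two projections of $\Gamma$ are $K_m$ and $K_{m'}$. For $(y,y'),(z,z')\in\Gamma$ and every invariant pseudometric $d$ we get $d(y,z)=d(y',z')$ in the limit. By (a), $\Gamma$ is the graph of a bijection, so $\Gamma\in I$. Thus $I$ is compact. The maps $s$, $r$ and the inversion are continuous, and so is the evaluation $I\times_MK\to K$ by (T2).\medskip

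A map $\Phi$ from a topological space into $I$ is continuous as soon as $s\circ\Phi$ and $(\zeta,z)\mapsto\Phi(\zeta)(z)$ are continuous. Indeed, let $\zeta_\alpha\to\zeta$ and $\Phi(\zeta_\alpha)\to\gamma$. Approximating $z\in K_{s(\gamma)}$ as in (T3) gives $\gamma(z)=\Phi(\zeta)(z)$, so (T2) applies. In particular, the multiplication, the unit map and the canonical map $G\to I$ are continuous. The closed subgroupoid generated by the image of $G$ is the required compactification. We call it the \textbf{enveloping groupoid} of $K$.\medskip

``(b) $\Rightarrow$ (c)'' follows from Corollary \ref{compactdiscrete}.\medskip

``(c) $\Rightarrow$ (e)''. The maps with invariant kernel are stable under tensor products and conjugation, so their components span a $*$-algebra. This algebra contains $\Ct(M)$, since $(g,\sqrt{1-|g|^2})\circ q$ has kernel $1$ for $g\in\Ct(M)$ with $|g|\le1$. If $F$ is an eigenmap over $U$ and $\theta\in\Cc(U)$, then $\theta F$ has invariant kernel. Hence the algebra separates the points of $K$.\medskip

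``(e) $\Rightarrow$ (a)''. If $k_F$ is invariant, then $\|F(y)-F(z)\|$ is an invariant pseudometric.\medskip

``(b) $\Rightarrow$ (d)''. Let $H$ be a compactification acting on $K$, and choose $o\in M_x$. The set $\{f\circ k\mid k\in H,\ s(k)=o\}$ is compact in $\Ct(K_o)$. By (P1), all its elements have distance less than $\eps$ from one finite-dimensional $H(o)$-invariant subspace. By (P1) and Corollary \ref{compactdiscrete}, this subspace is spanned by the components of $F|_{K_o}$ for an eigenmap $F$ of $H$ such that $F(K_o)$ spans $V_o$.\medskip

The set of all $m$ for which $F(K_m)$ spans $V_m$ is $H$-invariant, and it is open because $q$ is open. It therefore contains $M_U$ for an open neighborhood $U$ of $x$. Over $U$ the spaces $W_m\coloneqq\{\langle F(\cdot),w\rangle\mid w\in V_m\}$ form an invariant subbundle. By equivariance, for each $m\in M_x$ there is $w_m\in\C^n$ with $|f-\langle F,w_m\rangle|<\eps$ on $K_m$, hence also on nearby fibers. A partition of unity on $M$ gives a continuous map $w\colon M\to\C^n$ such that $g\coloneqq\langle F,w\circ q\rangle$ satisfies $|f-g|<\eps$ on $K_x$. Now shrink $U$ using (T1).\medskip

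``(d) $\Rightarrow$ (a)''. For an invariant subbundle $W$ over $U$ and $y,z\in K_m$ put
\[
d_W(y,z)\coloneqq\max\{|g(y)-g(z)|\mid g\in W_m,\ \|g\|_\infty\le1\}.
\]
In a local basis $(g_i)$, this is the maximum over unit vectors $a$ of the quotient of $|\sum_ia_i(g_i(y)-g_i(z))|$ by $\max_{K_m}|\sum_ia_ig_i|$. So $d_W$ is continuous by (T3), and $\theta d_W$ is an invariant pseudometric for $0\le\theta\in\Cc(U)$. By (d), these separate the points of each fiber.
\end{proof}

\begin{corollary}\label{embedding}
An arbitrary system has relative discrete spectrum if and only if it embeds into an open pseudoisometric system.
\end{corollary}

\begin{proof}
Relative discrete spectrum passes to subsystems, which proves one direction. Conversely, take an eigenmap $F$ for $\rho$ over $U$ and $0\le\theta\in\Cc(U)$ with $\|F\|\le1$ over $\operatorname{supp}\theta$. The balls $\{v\in V_m\mid\|v\|\le\theta(\pi(m))\}$, read as $\{0\}$ outside $U$, form a pseudoisometric system. It is open, since a continuous section passes through each of its points, and $\theta F$ maps $K$ equivariantly into it. The fiber product of all these systems is open and pseudoisometric, and $K$ embeds into it.
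\end{proof}

The next result does not assume any structure.

\begin{theorem}\label{kernels}
For every open system $K$, the invariant kernels $k_F$ are total in the space of invariant functions in $\Ct(K\times_MK)$.
\end{theorem}

\begin{proof}
Identify two points of a fiber if every invariant pseudometric vanishes on the pair. The quotient $Z$ is an open compact bundle. The map $K\to Z$ is proper, so $G\times_MK\to G\times_MZ$ is a closed surjection and $G$ acts continuously on $Z$. By construction $Z$ is pseudoisometric. For an invariant $k\in\Ct(K\times_MK)$, the function
\[
(y,y')\mapsto\max_{z\in K_{q(y)}}\bigl(|k(y,z)-k(y',z)|+|k(z,y)-k(z,y')|\bigr)
\]
is an invariant pseudometric by (T3). Hence $k$ descends to $Z\times_MZ$, and we may assume $K=Z$.\medskip

Let $H$ be the enveloping groupoid. By Lemma \ref{generation}, the invariant functions are the continuous functions on $(K\times_MK)/H$. The invariant kernels span a unital $*$-algebra, so it suffices to show that they separate $H$-orbits. Orbits over different points of $X$ are separated by the kernels of functions on $X$. Two orbits over the same point meet some $K_o\times K_o$, where an $H(o)$-invariant continuous function separates them.\medskip

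By (P1), this function is uniformly close to a function $\langle AF_0(y),F_0(z)\rangle$, where $A$ is a matrix and $F_0$ is equivariant for a unitary representation $\sigma$ of $H(o)$. After averaging over $H(o)$, the matrix $A$ commutes with $\sigma$. It is then a linear combination of squares of positive matrices $A_j$ commuting with $\sigma$. So the kernel of some equivariant map $A_jF_0$ separates the two orbits. Extend this map by Corollary \ref{compactdiscrete} and multiply by a cutoff function on $X$.
\end{proof}

In particular, every open extension satisfies a dichotomy: either $K\times_MK$ is relatively ergodic, or $K$ has an eigenmap which is non-constant on some fiber.\medskip

We now show that Theorem \ref{characterization} is sharp. The first example uses the monodromy obstruction familiar from Lie groupoids (cf.\ \cite{Tre09}).

\begin{example}\label{exlocal}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and let $a\in\R^2$ be an eigenvector for the eigenvalue $\lambda>1$. Let $K$ be the quotient of $\R\times\R^2/\Z^2$ by $(m,z)\sim(m+1,Az)$. This is an open compact group bundle over $M=\R/\Z$. The rotation $(m,z)\mapsto(m,z+\lambda^ma)$ defines an action of the trivial bundle $M\times\Z$ which satisfies (b).\medskip

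Let $W$ be an invariant subbundle over all of $X=M$, lifted to $m\in\R$. For all but countably many $m$ the element $\lambda^ma$ generates a dense subgroup of the torus, and then $W_m$ is spanned by characters. The orthogonal projection of $\mathrm L^2(\R^2/\Z^2)$ onto $W_m$ is norm continuous in $m$. Projections belonging to different sets of characters have distance $1$, so $W_m$ is constant. It is thus spanned by a finite $A$-invariant set of characters, and hence consists of constants. So (d) fails for $U=X$.
\end{example}

\begin{example}\label{exopen}
Let $\Z$ act by translation on its one-point compactification $M$, so that $X$ is a point. Let $\mathcal L$ be the compact convex set of $1$-Lipschitz maps $[0,1]\to[0,1]$. Choose $(g_n)_{n\in\Z}$ in $\mathcal L$ such that $\|g_{n+1}-g_n\|_\infty\to0$ as $|n|\to\infty$ and every $g\in\mathcal L$ is a cluster point. On
\[
K\coloneqq\{(n,a,g_n(a))\mid n\in\Z,\ a\in[0,1]\}\cup\bigl(\{\infty\}\times[0,1]^2\bigr)
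\]
consider the homeomorphism $(n,a,g_n(a))\mapsto(n+1,a,g_{n+1}(a))$ which fixes $K_\infty$ pointwise. The maximum metric of $[0,1]^2$ is invariant, so $K$ is pseudoisometric.\medskip

Let $F$ be an eigenmap. Choose a finite non-empty set $D\subseteq[0,1]$ such that the vectors $F(0,a',g_0(a'))$, $a'\in D$, span the linear hull of $F(K_0)$. Linear relations between values of $F$ are preserved by the dynamics and by limits. Hence for each $a\notin D$ there are scalars $c_{a'}$ with
\[
F(\infty,a,g(a))=\sum_{a'\in D}c_{a'}F(\infty,a',g(a'))\qquad\text{for all }g\in\mathcal L.
\]
If $|b-b'|\le\operatorname{dist}(a,D)$, then some $g\in\mathcal L$ equals $b$ on $D$ and $b'$ at $a$. Comparing it with the constant function $b$ gives $F(\infty,a,b')=F(\infty,a,b)$. So $F(\infty,a,b)$ does not depend on $b$ for $a\notin D$, and by continuity for all $a$. Thus $K$ does not have relative discrete spectrum.
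\end{example}

\subsection{Relatively Ergodic Systems}
Let $(H,c)$ be a compactification. Call an $H$-system $K$ \textbf{homogeneous} if $H(m)$ acts transitively on $K_m$ for each $m\in M$. Equivalently, each $K_x$ is a single $H$-orbit. Invariant continuous functions separate $H$-orbits, so Lemma \ref{generation} gives the following.

\begin{lemma}\label{homogeneous}
An open $H$-system is relatively ergodic over $G$ if and only if it is homogeneous.
\end{lemma}

For a local representation $\rho$ of $G$, let $P^\rho_m$ be the orthogonal projection onto the space of values $\xi(m)$ of invariant sections $\xi$ defined near $\pi(m)$. If $\rho$ lifts to $H$, then Corollary \ref{fiberext} and Lemma \ref{generation} show that $P^\rho_m=\int_{H(m)}\rho(l)\dd l$.

\begin{proposition}\label{openness}
Let $K$ be a homogeneous $H$-system and let $\mu_m$ be the $H(m)$-invariant probability measure on $K_m$. The following assertions are equivalent.
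\begin{enumerate}[(a)]
\item $K$ is open.
\item For every local representation $\rho$ of $H$ and every eigenmap $F$ for $\rho$, the map $z\mapsto P^\rho_{q(z)}F(z)$ is continuous.
\item The map $m\mapsto\mu_m$ is weak$^*$ continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in K_m$ we have $P_mF(z)=\int F\dd\mu_m$. The convex hull of $F(K_m)$ contains this vector and lies in the affine space $P_mF(z)+\ker P_m$. Hence $P_mF(z)$ is the point of least norm in that convex hull. If (a) holds, then $F(K_m)$ depends continuously on $m$ in the Hausdorff metric, and (b) follows.\medskip

If (b) holds, then $m\mapsto\int f\dd\mu_m$ is continuous for all $f=(g\circ q)\,\theta F_j$. Here $g\in\Ct(M)$, $\theta$ is a cutoff function, and $F_j$ is a component of an eigenmap. These functions are total in $\Ct(K)$ by Corollary \ref{compactdiscrete}, which gives (c).\medskip

Finally, assume (c). Let $O\subseteq K$ be open and $z\in O$. Choose $0\le f\in\Ct(K)$ supported in $O$ with $f(z)>0$. Since $\mu_{q(z)}$ has full support in its fiber, $\{m\mid\int f\dd\mu_m>0\}$ is an open neighborhood of $q(z)$ contained in $q(O)$.
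\end{proof}

In particular, every open, relatively ergodic, pseudoisometric extension has a fully supported relatively invariant measure. For an ergodic base this is proved in \cite[Theorem 7.3]{EK22}.

\subsection{A Halmos--von Neumann Theorem for Groupoids}
Fix a compact space $N$ and a continuous map $\nu\colon N\to M$ such that $\pi\circ\nu$ is surjective. A \textbf{marking} of a system $K$ is a continuous map $\tau\colon N\to K$ with $q\circ\tau=\nu$. Isomorphisms of marked systems have to respect the markings.\medskip

If $X$ is a point, one can take $N$ to be a point, and a marking is a base point. For a group bundle one can take $\nu=\mathrm{id}_M$, and a marking is a section. For any $G$ one can take the Stone--\v Cech compactification of the discrete set $X$, with $\nu$ extending a set-theoretic section of $\pi$. With this choice \emph{every} system has a marking.

\begin{definition}
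The \textbf{marked spectrum} of $(K,\tau)$ assigns to each local representation $\rho$ of $G$ the space $\{F\circ\tau\mid F\text{ is an eigenmap for }\rho\}$.\medskip

A \textbf{spectral datum} $S$ assigns to each local representation $\rho$ over $U$ a linear space $S(\rho)$ of continuous maps $v$ on $N_U$ with $v(y)\in V^\rho_{\nu(y)}$, subject to the following axioms.
\begin{enumerate}[(S1)]
\item $S(\rho)$ is closed under uniform convergence on compact sets. For every open cover $(U_i)$ of $U$, we have $v\in S(\rho)$ if and only if $v|_{N_{U_i}}\in S(\rho|_{G_{U_i}})$ for all $i$.
\item $S(\rho)\otimes S(\sigma)\subseteq S(\rho\otimes\sigma)$, $\overline{S(\rho)}=S(\overline\rho)$ (complex conjugation), and $(T\circ\nu)S(\sigma)\subseteq S(\rho)$ for every intertwiner $T\colon\sigma\to\rho$.
\item If $\rho$ is the trivial representation over $U$, then $S(\rho)=\Ct(U)$.
\item For every $v\in S(\rho)$ the map $y\mapsto P^\rho_{\nu(y)}v(y)$ is continuous.
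\end{enumerate}
\end{definition}

Axiom (S3) says that the eigenvalue $1$ is simple. Axiom (S4) generalizes the well-supportedness of \cite{AHK26}: for a local character $\chi$ of a group bundle, $1-P^\chi$ is the indicator function of the support of $\chi$.\medskip

A compactification $(H,c)$ gives the \textbf{rotation system}
\[
H_\nu\coloneqq\{(h,y)\in H\times N\mid s(h)=\nu(y)\},
\]
with bundle map $(h,y)\mapsto r(h)$, action by left multiplication, and marking $y\mapsto(1_{\nu(y)},y)$. Let $L$ be a closed subgroupoid, containing all units, of the pullback groupoid $\{(y',h,y)\mid r(h)=\nu(y'),\ s(h)=\nu(y)\}$ over $N$. Then $L$ acts on $H_\nu$ from the right, and we call $H_\nu/L$ a \textbf{homogeneous space} of $H$ if the orbit space of $L$ is $X$. For $N=X$ and a section $\nu$ of $\pi$, such an $L$ is just a closed bundle of subgroups $L_x\subseteq H(\nu(x))$.

\begin{theorem}\label{hvn}
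For marked open relatively ergodic systems with relative discrete spectrum the following assertions hold.
\begin{enumerate}[(i)]
\item Two such systems are isomorphic if and only if their marked spectra are equal.
\item The marked spectra of such systems are precisely the spectral data.
\item Each such system is isomorphic to a homogeneous space of its enveloping groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(K,\tau)$ be such a system. By Theorem \ref{characterization} and Lemma \ref{homogeneous} it is a homogeneous system over its enveloping groupoid $H$. Hence $H_\nu\to K$, $(h,y)\mapsto h\tau(y)$, is surjective. Its fibers are the orbits of $L\coloneqq\{(y',h,y)\mid h\tau(y)=\tau(y')\}$, and $L$ has orbit space $X$ by homogeneity. This proves (iii).\medskip

Now let the Bohr compactification $B$ act on $K$ through $H$. Every local representation lifts to $B$, and all eigenmaps are $B$-equivariant by Lemma \ref{generation}. For a continuous map $v$ on $N_U$ with $v(y)\in V^\rho_{\nu(y)}$, consider the eigenmap
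\[
F_v(b,y)\coloneqq\rho(b)v(y)
\]
on $B_\nu$. Given a family $S$ of such maps, write $\omega\sim_S\omega'$ if $\omega,\omega'\in B_\nu$ lie over the same $m\in M$ and $F_v(\omega)=F_v(\omega')$ for all $v$ in $S$ defined at $m$. This is a closed $B$-invariant equivalence relation. Thus $K_S\coloneqq B_\nu/{\sim_S}$ is a marked $B$-system.\medskip

An eigenmap $F$ on $K$ pulls back to $F_{F\circ\tau}$ under the surjection $B_\nu\to K$. Since eigenmaps separate the points of the fibers, $K\cong K_S$ for the marked spectrum $S$ of $K$. This proves (i). The same formula shows that $F$ is determined by $F\circ\tau$ and that both have the same supremum norm over each compact subset of $U$. Axiom (S1) follows. Axiom (S2) is clear, (S3) follows from homogeneity, and (S4) from Proposition \ref{openness}. So marked spectra are spectral data.\medskip

Conversely, let $S$ be a spectral datum and $K\coloneqq K_S$, with marking $\tau$. The maps $F_v$ for $v$ in $S$ descend to $K$. We claim that \emph{every $B$-equivariant eigenmap $F$ for a local representation $\rho$ over $U$ satisfies $F\circ\tau\in S(\rho)$.}\medskip

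Fix $\eps>0$, $x\in U$ and $o\in M_x$. By (S1)--(S3), the components of the maps $F_v$ defined at $o$ span a unital $*$-algebra on $K_o$, which separates points by construction. By (S2), $S$ is also closed under direct sums. Hence there are a local representation $\sigma$ defined at $o$, an element $v\in S(\sigma)$, and a matrix $A$ with $\|F-AF_v\|<\eps$ on $K_o$. The $B(o)$-intertwiner
\[
T_o\coloneqq\int_{B(o)}\rho(l)^*A\sigma(l)\dd l
\]
satisfies the same estimate in place of $A$. Extend it by Corollary \ref{fiberext} to an intertwiner $T$ near $x$. The function $\|F-(T\circ q)F_v\|$ is $B$-invariant. So it is less than $\eps$ on $K_x$, and then over an open neighborhood $U_x$ of $x$.\medskip

By (S1) and (S2), $\theta\cdot(T\circ\nu)v\in S(\rho)$ for each $\theta\in\Cc(U_x)$. With a partition of unity, we can thus approximate $F\circ\tau$ within $\eps$ over any compact subset of $U$ by an element of $S(\rho)$. The claim follows from (S1).\medskip

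By the claim and (S3), each $B$-invariant continuous function on $K$ comes from $X$. Hence $K$ is homogeneous. By the claim again, every $B$-equivariant eigenmap is some $F_v$ with $v$ in $S$, and
\[
P^\rho_{r(b)}F_v(b,y)=\rho(b)P^\rho_{\nu(y)}v(y).
\]
This is continuous in $(b,y)$ by (S4), so $K$ is open by Proposition \ref{openness}. It is then relatively ergodic by Lemma \ref{homogeneous}, and it has relative discrete spectrum. Finally, Lemma \ref{generation} shows that every eigenmap on $K$ is $B$-equivariant, so the marked spectrum of $K$ is $S$.
\end{proof}

As in the group case (see \cite{HK23}, and \cite{Zim76} in ergodic theory), the classification simplifies for normal systems. An open system with relative discrete spectrum is \textbf{normal} if the isotropy groups of its enveloping groupoid act freely on the fibers. The \textbf{point spectrum} of a system is the set of all local representations $\rho$ such that each $V^\rho_m$ is spanned by values on $K_m$ of eigenmaps for restrictions of $\rho$. A grouplike set $\Sigma$ is \textbf{well-supported} if $m\mapsto P^\rho_m$ is continuous for every $\rho\in\Sigma$.

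\begin{corollary}\label{normal}
Let $N=X$ and let $\nu$ be a continuous section of $\pi$. For normal open relatively ergodic systems with relative discrete spectrum which admit a marking, the following assertions hold.
\begin{enumerate}[(i)]
\item Two such systems are isomorphic if and only if their point spectra are equal.
\item The point spectra of such systems are precisely the well-supported grouplike sets.
\item Each such system is isomorphic to a rotation system $H_\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be such a system with enveloping groupoid $(H,c)$. In Theorem \ref{hvn} (iii) the groups $L_x$ are trivial, which gives (iii).\medskip

We show that the point spectrum is $\Sigma(H,c)$, and then (i) follows from Theorem \ref{duality}. Let $\rho\in\Sigma(H,c)$, $z\in K_m$ and $w\in V_m$. The map $lz\mapsto\rho(l)w$, $l\in H(m)$, is well-defined on $K_m$ and extends to an eigenmap by Corollary \ref{fiberext}. So $\rho$ lies in the point spectrum. Conversely, let $\rho$ lie in the point spectrum. An element of $B(m)$ which becomes trivial in $H$ fixes all values of eigenmaps, and hence acts trivially on $V_m$. Thus the lift of $\rho$ to $B$ factors through the quotient map $B\to H$.\medskip

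For $\rho\in\Sigma(H,c)$ and $z_0\in K$ over its domain, we have just found eigenmaps $F_i$ whose values at $z_0$ form a basis of $V_{q(z_0)}$. They form a basis at nearby points $z$ as well, and $P_{q(z)}F_i(z)$ is continuous by Proposition \ref{openness}. Hence $P^\rho\circ q$, and therefore $P^\rho$, is continuous.\medskip

Finally, let $\Sigma$ be well-supported and $H\coloneqq H_\Sigma$. The isotropy groups of $H$ act freely and transitively on the fibers of $H_\nu$. By Proposition \ref{openness} this system is open, hence relatively ergodic, and it has relative discrete spectrum. By Lemma \ref{generation}, $H$ preserves all invariant pseudometrics. It acts faithfully, so it is isomorphic to the enveloping groupoid. Thus $H_\nu$ is normal with point spectrum $\Sigma$.
\end{proof}

A faithful transitive action of an abelian group is free. So the relatively ergodic systems classified in \cite[Subsection 4.4]{AHK26} are normal, and Corollary \ref{normal} extends that classification. The example with a non-abelian fiber mentioned in the introduction is not normal, but it is covered by Theorem \ref{hvn}.

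\begin{remark}\label{lc}
Let $p\colon G\to M$ be a group bundle, abelian or not, over a locally compact, non-compact space. Add a trivial fiber over the point $\infty$ of the one-point compactification $M^+$, with the complements of the sets $p^{-1}(C)$, $C\subseteq M$ compact, as basic neighborhoods. This gives a topological group bundle $G^+$ over $M^+$. By one-point compactification, proper Hausdorff systems and compactifications over $G$ correspond exactly to those over $G^+$ whose fiber at $\infty$ is a point. Openness is preserved in both directions. In this way our results apply in the setting of \cite{AHK26}.
\end{remark}

\begin{remark}
Two questions remain open here.
\begin{enumerate}[(i)]
\item Does Theorem \ref{characterization} have a version for all groupoids with locally compact unit space? Corollary \ref{proper} supplies the representations in the $\sigma$-compact case, but the orbit space then need not be locally compact.
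\item For which open pseudoisometric extensions do invariant subbundles over all of $X$ suffice? Example \ref{exlocal} shows that monodromy is one obstruction.
\end{enumerate}
\end{remark}

\begin{thebibliography}{dlHK77}
\footnotesize

\bibitem[AHK26]{AHK26} D. Anglewitz, P. Hermle and H. Kreidler, \emph{Compactifications of abelian group bundles and a topological Halmos--von Neumann-type theorem}, arXiv:2608.28335.

\bibitem[Bos11]{Bos11} R. Bos, \emph{Continuous representations of groupoids}, Houston J. Math. 37 (2011); arXiv:math/0612639.

\bibitem[dlHK77]{dlHK77} P. de la Harpe and M. Karoubi, \emph{Repr\'esentations approch\'ees d'un groupe dans une alg\`ebre de Banach}, Manuscripta Math. 22 (1977), 293--310.

\bibitem[EJK23]{EJK23} N. Edeko, A. Jamneshan and H. Kreidler, \emph{A Peter--Weyl theorem for compact group bundles and the geometric representation of relatively ergodic compact extensions}, arXiv:2302.13630.

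\bibitem[EK22]{EK22} N. Edeko and H. Kreidler, \emph{Uniform enveloping semigroupoids for groupoid actions}, J. Anal. Math. 148 (2022); arXiv:2009.13206.

\bibitem[Fol16]{Fol16} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, 2nd ed., CRC Press, 2016.

\bibitem[Fur63]{Fur63} H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. 85 (1963), 477--515.

\bibitem[Fur77]{Fur77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Anal. Math. 31 (1977), 204--256.

\bibitem[GKR74]{GKR74} K. Grove, H. Karcher and E. A. Ruh, \emph{Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems}, Math. Ann. 211 (1974), 7--21.

\bibitem[Gle50]{Gle50} A. M. Gleason, \emph{Spaces with a compact Lie group of transformations}, Proc. Amer. Math. Soc. 1 (1950), 35--43.

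\bibitem[HK23]{HK23} P. Hermle and H. Kreidler, \emph{A Halmos--von Neumann theorem for actions of general groups}, Appl. Categ. Structures 31 (2023); arXiv:2204.07093.

\bibitem[HvN42]{HvN42} P. R. Halmos and J. von Neumann, \emph{Operator methods in classical mechanics, II}, Ann. of Math. 43 (1942), 332--350.

\bibitem[IS66]{IS66} N. Iwahori and M. Sugiura, \emph{A duality theorem for homogeneous manifolds of compact Lie groups}, Osaka J. Math. 3 (1966), 139--153.

\bibitem[Kaz82]{Kaz82} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. 43 (1982), 315--323.

\bibitem[Kna67]{Kna67} A. W. Knapp, \emph{Distal functions on groups}, Trans. Amer. Math. Soc. 128 (1967), 1--40.

\bibitem[Mic56]{Mic56} E. Michael, \emph{Continuous selections. I}, Ann. of Math. 63 (1956), 361--382.

\bibitem[Tre09]{Tre09} G. Trentinaglia, \emph{On the role of effective representations of Lie groupoids}, arXiv:0903.5422.

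\bibitem[Tre24]{Tre24} G. Trentinaglia, \emph{Almost representations of groupoids on Banach bundles}, arXiv:2406.00728.

\bibitem[Zim76]{Zim76} R. J. Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math. 20 (1976), 373--409.

\bibitem[Zun06]{Zun06} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 841--869.

\end{thebibliography}
\end{document}
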